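\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[ruled, vlined, linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[nameinlink, capitalise]{cleveref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Height-independent algorithms for the\\ Online Tree Caching Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online tree caching problem of Bienkowski et al.\ \cite{TC} and its extension to acyclic dependencies by Dallot et al.\ \cite{DAC}. An item may be cached only together with everything it depends on, and a request either penalizes the absence of an item or penalizes its presence. Let $k$ and $h\le k$ be the cache sizes of the online and offline algorithms, and let $\kappa=(k+1)/(k-h+1)$. Bienkowski et al.\ gave a deterministic algorithm with ratio $O(\kappa\cdot\mathrm{height})$ and conjectured that the true ratio does not depend on the height of the tree.

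We prove this conjecture by adapting the investment technique that McMahan \cite{WF} used for multi-level aggregation. The deterministic ratio is $\Theta(\kappa)$, and our upper bound holds for all acyclic dependencies, sizes, costs and penalties. We also show that the randomized ratio of tree caching is $\Theta(1+\log\kappa)$. For unit-size, unit-cost items with arbitrary acyclic dependencies, we improve the randomized ratio from $O(\sqrt{k\log k})$ to $O((k\log k)^{1/3})$.
\end{abstract}

\section{Introduction}

Many things that are worth keeping at hand are useless on their own. A program on a laptop with a small disk needs its libraries, and those libraries need others. Installing the program for a single use may therefore cost far more than running it remotely. Deleting one library may also break a dozen programs. The owner has to decide when a whole group of items has earned its space and when it should give that space up.

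Routers face the same decision. Their fast memory holds only part of the forwarding table, and a rule can safely be kept there only if all more specific rules are kept too \cite{CF}. A packet whose rule is missing is sent to a slower controller at some cost. In the other direction, updating a rule is more expensive when the rule is cached. So some events argue for caching an item, and thereby everything below it. Other events argue for evicting an item, and thereby everything above it.

The \textit{online tree caching problem} \cite{TC} models this situation when the dependencies form a tree. Without dependencies it contains paging, for which the best deterministic ratio is $\Theta(\kappa)$. The algorithm of \cite{TC} loses an additional factor equal to the height of the tree, and its authors conjectured that this loss can be avoided. Randomization has not closed the gap either. When requests may be bypassed at a cost, the best ratio we know of is $O(\sqrt{k\log k})$ \cite{DAC}, against $O(\log k)$ for paging.

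\subsection{Our Contributions}

We determine both competitive ratios of tree caching up to constant factors.

\begin{itemize}
\item We give a deterministic $\max\{3,2\kappa\}$-competitive algorithm for a more general problem, with any acyclic dependencies and any sizes, costs and penalties (\cref{thm:det}). This yields ratio $O(\kappa)$ for tree caching and proves the conjecture of \cite{TC}. For $h=k$ the ratio is $2k+2$, whereas $2k+1$ is a lower bound even without dependencies \cite{Rej}.
\item We give a randomized $O(1+\log\kappa)$-competitive algorithm for tree caching, which is optimal (\cref{thm:rand}). For $h=k$ this is $O(\log k)$.
\item For arbitrary acyclic dependencies with unit sizes and costs, we obtain a randomized ratio of $O((k\log k)^{1/3})$ (\cref{thm:rand}). This improves on \cite{DAC} and also allows requests that penalize presence. We do not know whether this bound is tight.
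\end{itemize}
The first two algorithms use polynomially many arithmetic operations per request. The third enumerates subsets and is not efficient.

The main tool comes from the \textsc{Waterfall} algorithm of McMahan \cite{WF}. There, a budget that is too small to buy a path is \emph{invested}: it lowers the prices of the nodes on the path, and the discount stays available to any later buyer. We let each request invest its penalty in the items it depends on. The offline cache is closed under dependencies, so money reaches an item outside that cache only when the offline algorithm also pays the penalty. In \textsc{Waterfall} every purchased node receives a new budget, and this recursion costs a factor equal to the depth. Our budgets come only from requests, so the depth never enters.

The randomized algorithms need a second ingredient. For forests, a request that affects many eviction candidates is allowed to invest more than its penalty, provided that no \emph{small} set of candidates receives more than the penalty. For general graphs, we assemble the evicted set from many small pieces that are chosen separately.

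\subsection{Related Work}

For paging, the optimal deterministic ratio is $k/(k-h+1)$ \cite{ST}. The optimal randomized ratio is $\Theta(1+\log\kappa)$, as shown for $h=k$ by Fiat et al.\ \cite{Mark} using marking algorithms, and for general $h$ by Young \cite{Y91}. Young's \textsc{Landlord} algorithm \cite{LL} handles sizes and costs by charging rent to cached items, and our eviction rule adapts it. Epstein et al.\ \cite{Rej} added rejection penalties to that model. They proved a deterministic upper bound of $2k+2$ and a lower bound of $2k+1$.

Tree caching was introduced in \cite{TC}, with a counter-based algorithm and a lower bound inherited from paging. Dallot et al.\ \cite{DAC} considered acyclic dependencies and only requests that penalize absence. They obtained randomized ratios of $O(\log k)$ when every requested item must be fetched, and $O(\sqrt{k\log k})$ when a request may be bypassed for the cost of one fetch. These two papers are the closest earlier work.

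The proportional discount that we use is taken from \cite{WF}. Investments in counters appear earlier in the work of Azar and Touitou \cite{GF} on problems with deadlines and delay. Our randomized algorithm for forests follows the marking paradigm of \cite{Mark}. The one for general graphs uses multiplicative weights with switching costs \cite{BB}, through the resampling rule of Geulen et al.\ \cite{SD}.

\section{Preliminaries}

\paragraph{Dependencies.} The items are the vertices $V$ of a finite directed acyclic graph. Item $v$ \emph{depends on} $u$ if $u$ is reachable from $v$. We write $D(v)$ for the set of items on which $v$ depends, including $v$. A set is \emph{closed} if it contains $D(v)$ whenever it contains $v$. For sets $X$ and $S$, let
\[
\up_S(X)=\{w\in S: D(w)\cap X\neq\emptyset\}.
\]
We call $X\subseteq S$ an \emph{upper set of $S$} if $\up_S(X)=X$. Removing an upper set from a closed set leaves a closed set. Fix a \emph{top-down order} of $V$, in which each item precedes all other items on which it depends. An initial segment of an upper set of $S$ in this order is again an upper set of $S$.

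\paragraph{Dependency caching.} Each item has a positive integer size $s(v)$ and a positive cost $c(v)$. Functions on items are extended to sets by summation. A cache is a closed set of size at most $k$, and it is initially empty. A request consists of an item $v$, a sign and a penalty $\pi>0$. On seeing it, the algorithm may change its cache, paying $c(u)$ for each item $u$ that it fetches. It then pays $\pi$ if the request is \emph{positive} and $v$ is not cached, or if the request is \emph{negative} and $v$ is cached.

We compare with an optimal offline solution OPT whose cache has size at most $h$, where $1\le h\le k$. Its cache while it serves the current request is denoted by $O$. We split its cost as $\OPT=\OPT^++\OPT^-$, where $\OPT^-$ is the total penalty that it pays for negative requests. An algorithm ALG is $\rho$-competitive if its expected cost is at most $\rho\cdot\OPT$ on every request sequence fixed in advance. An instance is \emph{uniform} if all sizes and costs are $1$ and all penalties are at most $1$.

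\paragraph{Tree caching.} In the model of \cite{TC}, the graph is a rooted tree with edges directed from parents to children. All sizes and penalties are $1$, and each fetch or eviction costs $\alpha\ge1$. The penalty is paid before the cache is changed. These conventions affect only constants.

\begin{lemma}\label{lem:models}
A $\rho$-competitive algorithm for uniform instances on trees gives a $4\rho$-competitive algorithm for tree caching.
\end{lemma}
\begin{proof}
Divide all costs by $\alpha$. Simulate the given algorithm, and make its changes just after paying for each request. If we pay a penalty that the simulation avoids, then the simulation has fetched or evicted the requested item in that step. There are no more evictions than fetches. So we pay at most the simulated penalties plus four times the number of simulated fetches. Also, every tree caching solution is a solution in our model of no greater cost.
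\end{proof}

\paragraph{Investments.} Our algorithms keep a \emph{credit} $x(u)\in[0,c(u)]$ for each item, initially $0$. The \emph{price} of $u$ is $p(u)=c(u)-x(u)$. Credits rise only through \emph{investments}: a positive request for $v$ with penalty $\pi$ may add a total of at most $\pi$ to the credits in $D(v)$. Any decrease of a credit is a \emph{withdrawal}. We call a withdrawal \emph{inside} if the item is in $O$ at that time, and \emph{outside} otherwise.

\begin{lemma}\label{lem:ledger}
Let $I$, $X_\ins$ and $X_\out$ be the total investments, inside withdrawals and outside withdrawals up to any time. Then
\[
X_\out+x(V\setminus O)\le\OPT^+\qquad\text{and}\qquad I\le X_\ins+\OPT^+.
\]
\end{lemma}
\begin{proof}
Consider $\Phi=X_\out+x(V\setminus O)+c(O)$, which starts at $0$. Withdrawals do not change it. When OPT fetches $u$ it rises by at most $c(u)$, and when OPT evicts an item it does not rise. Consider a positive request for $v$. If $v\in O$, then $D(v)\subseteq O$ and the investment does not change $\Phi$. Otherwise $\Phi$ rises by at most the penalty, which OPT pays. Hence $\Phi\le\OPT^+$, giving the first claim. For the second, $I=X_\ins+X_\out+x(V)\le X_\ins+\Phi$.
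\end{proof}

\section{Deterministic Caching}

We start with the deterministic algorithm. Its analysis is short, and the next section reuses it.

\subsection{Arbitrary Dependencies}

The algorithm \textsc{Invest} maintains a closed set $C$. A positive request for a missing item spends its penalty on the missing part of $D(v)$, which is added once its price has been met. A negative request for a cached item withdraws its penalty from the cached items that depend on $v$. These are removed once their credit is gone. All other requests are ignored.

When $C$ is too large, its items owe rent in proportion to their sizes. An item on which another cached item depends cannot be evicted, so its rent is passed upward. Call $w\in C$ a \emph{top} if no other item of $C$ depends on $w$. Only tops pay rent, and only tops are evicted for lack of space.

\begin{algorithm}[ht]
\caption{\textsc{Invest}}\label{alg:invest}
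\KwData{A request for $v$ with penalty $\pi$}
\uIf{the request is positive and $v\notin C$}{
 $S\gets D(v)\setminus C$\;
 \eIf{$\pi<p(S)$}{multiply all prices in $S$ by $1-\pi/p(S)$\;}{
  set aside a reserve of $\pi-p(S)$, set all prices in $S$ to $0$, and add $S$ to $C$\;
  \While{$s(C)>k$}{
   assign each item of $C$ to one top that depends on it\;
   let each top pay rent from its credit, at a rate equal to the total size assigned to it, until some top has nothing left; $v$ uses up the reserve before its credit\;
   remove one top that has nothing left from $C$\;
  }
  discard the remaining reserve\;
 }
}
\ElseIf{the request is negative and $v\in C$}{
 $S\gets\up_C(\{v\})$\;
 \eIf{$\pi<x(S)$}{multiply all credits in $S$ by $1-\pi/x(S)$\;}{set all credits in $S$ to $0$ and remove $S$ from $C$\;}
}
serve the request with cache $C$\;
\end{algorithm}

\begin{theorem}\label{thm:det}
\textsc{Invest} is $\max\{3,2\kappa\}$-competitive for dependency caching.
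\end{theorem}
\begin{proof}
The set $C$ stays closed, since we only add closed sets and remove upper sets. Each iteration of the loop removes an item, so the loop ends with $s(C)\le k$. We count reserve spent on rent as an investment in $v$ that is immediately withdrawn. A request then invests at most its penalty, so \cref{lem:ledger} applies. Let $N=N_\ins+N_\out$ be the withdrawals made by negative requests, and let $R=R_\ins+R_\out$ be the rent.

We first bound the cost of ALG. An item leaves $C$ with credit $0$ and enters with price $0$, so the fetches cost at most $I$. If ALG pays for a positive request, then that request invested its whole penalty. Indeed, either $\pi<p(S)$, or $v$ was removed in the loop after the reserve ran out. If ALG pays for a negative request, then that request withdrew its whole penalty. Thus $\ALG\le2I+N$.

Next we bound the inside withdrawals.
\begin{itemize}
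\item If a negative request for $v$ withdraws from an item of $O$, then $v\in O$ because $O$ is closed. OPT pays that penalty, so $N_\ins\le\OPT^-$.
\item While rent is collected, its total rate is $s(C)\ge k+1$. A top in $O$ is assigned only items of $O$, so the inside rate is at most $h$. Hence $R_\ins\le\frac{h}{k+1-h}R_\out=(\kappa-1)R_\out$.
\end{itemize}
By \cref{lem:ledger}, $I\le N_\ins+R_\ins+\OPT^+$ and $N_\out+R_\out\le\OPT^+$. Therefore
\begin{align*}
\ALG&\le2\,\OPT^++3N_\ins+N_\out+2(\kappa-1)R_\out\\
&\le\bigl(2+\max\{1,2\kappa-2\}\bigr)\OPT^++3\,\OPT^-.\qedhere
\end{align*}
\end{proof}

\subsection{Trees}

Combining \cref{thm:det} with \cref{lem:models} proves the conjecture of \cite{TC}.

\begin{corollary}\label{cor:tree}
The deterministic competitive ratio of tree caching is $\Theta(\kappa)$. Every randomized algorithm has ratio $\Omega(1+\log\kappa)$.
\end{corollary}
\begin{proof}
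Only the lower bounds remain, and we use the reduction from paging given in \cite{TC}. Let the pages be the leaves of a star, and replace each page request by a block of $\lceil\alpha\rceil$ positive requests. A paging solution with $f$ loads gives a tree caching solution of cost at most $3\alpha f$.

Conversely, a paging algorithm can copy the cached leaves of a tree caching algorithm ALG. If a page stays uncached throughout its block, then ALG pays at least $\alpha$. In that case the paging algorithm loads the page and then restores its cache, using at most two loads. In total it makes at most $2\,\ALG/\alpha$ loads. So the paging lower bounds of $k/(k-h+1)$ for deterministic algorithms \cite{ST} and $\Omega(1+\log\kappa)$ for randomized algorithms \cite{Mark,Y91} carry over up to a constant factor.
\end{proof}

\section{Randomized Caching}

In this section all instances are uniform, and ALG is given $h$ as a parameter.

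\begin{theorem}\label{thm:rand}
For uniform instances, there is an $O(1+\log\kappa)$-competitive randomized algorithm on forests with edges directed from parents to children. On arbitrary directed acyclic graphs, there is an $O\bigl((k\log(k+1))^{1/3}\bigr)$-competitive randomized algorithm.
\end{theorem}

By \cref{lem:models} and \cref{cor:tree}, the first bound determines the randomized ratio of tree caching.

\paragraph{Intuition.} Investments decide which items deserve to be cached, and we collect those items in a \emph{working set}. Suppose the working set has $h+m$ items and does not fit in the cache. Then OPT is missing at least $m$ of them, but we do not know which. We leave out a random set, called the \emph{hole}, and watch the requests. Eventually we can name $O(m)$ items such that either $\Omega(m)$ of them are missing from OPT's cache, or OPT has paid $\Omega(m)$ in the meantime. We drop these items from the working set. In the first case this is a large outside withdrawal, which \cref{lem:ledger} charges to OPT. The difficulty is to keep the hole cheap until then.

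\paragraph{Negative requests.} These can be handled separately.

\begin{lemma}\label{lem:neg}
A $\rho$-competitive algorithm for positive requests gives a $(\rho+3)$-competitive algorithm for requests of both signs.
\end{lemma}
\begin{proof}
Run the given algorithm on the positive requests, with cache $C_1$. Run \textsc{Invest} on all requests, with cache $C_2$ and a capacity so large that $\kappa\le3/2$. Their costs are at most $\rho\cdot\OPT$ in expectation and $3\,\OPT$, respectively. We use the cache $C_1\cap C_2$, which is closed and has size at most $k$. Every fetch that we make and every penalty that we pay is also incurred by one of the two algorithms.
\end{proof}

From now on all requests are positive. ALG will pay for each request with its current cache and update afterwards. This is allowed, since the update can be made when the next request arrives.

\paragraph{Stages.} The working set $W$ is closed and initially empty, and all its items have credit $1$. Adding an item to $W$ is called \emph{admitting} it. Removing an item from $W$ and withdrawing its credit is called \emph{dropping} it.

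When $W$ has more than $k$ items and no stage is running, a \emph{stage} begins. Its \emph{base} $B$ is the current $W$, and its \emph{scale} is $m=|B|-h\ge k-h+1$. The stage is \emph{aborted} if $|W|$ exceeds $h+2m$. So at most $m$ items lie in $W\setminus B$ while it runs. During the stage, requests for items of $W$ are passed to a \emph{strategy}. The strategy maintains a hole $H$, which is an upper set of $W$ with $|H|\ge2m$. It may also stop and output a set $Y$, which \emph{completes} the stage. Between stages $H=\emptyset$. The full procedure is \cref{alg:stages}. Its cache $W\setminus H$ is closed and has at most $k$ items.

\begin{algorithm}[ht]
\caption{\textsc{Stages}}\label{alg:stages}
\KwData{A positive request for $v$ with penalty $\pi$, already paid for}
\uIf{$v\notin W$}{
 $S\gets D(v)\setminus W$\;
 \eIf{$\pi<p(S)$}{multiply all prices in $S$ by $1-\pi/p(S)$\;}{
  set all prices in $S$ to $0$ and admit $S$\;
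  if a stage is running and $|W|>h+2m$, abort it\;}
}
\ElseIf{a stage is running}{
 pass the request to the strategy\;
 if it stops with output $Y$, complete the stage and drop $\up_W(Y)$\;
}
\While{no stage is running and $|W|>k$}{
 begin a stage with $B=W$ and $m=|B|-h$\;
 if the strategy stops at once with output $Y$, complete the stage and drop $\up_W(Y)$\;
}
change the cache to $W\setminus H$\;
\end{algorithm}

\paragraph{Strategies.} A request for $v$ \emph{hits} a set $X$ if $D(v)\cap X\ne\emptyset$. Let $\ell(X)$ be the total penalty of the requests passed so far in the stage that hit $X$. This function is monotone and subadditive in $X$. A set $N$ is \emph{quiet} if it is an upper set of $B$ with $m/2\le|N|\le m$ and $\ell(N)\le m/8$.

The \emph{cost} of a strategy is the total penalty of passed requests for items in $H$, plus the number of times that an item leaves $H$. All of $H$ is considered to leave when the stage ends. A strategy has \emph{rate} $\rho\ge1$ if the following hold.
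\begin{enumerate}
\item[(a)] Its stopping time and its output do not depend on its random choices.
\item[(b)] Its output $Y$ is an upper set of $B$ with $|Y|\le288m$. When it stops, $|N\cap Y|\ge m/4$ for every quiet set $N$.
\item[(c)] Its expected cost is at most $\rho m$, however the stage ends.
\end{enumerate}
By (a), the working set and the stages are determined by the input alone. A quiet set always exists at the start of a stage. So by (b), a stage that stops at once drops at least one item, and the loop in \cref{alg:stages} terminates.

\subsection{ALG's Structure}

We now construct the strategies. The first two share a deterministic marking process.

\paragraph{Marking.} Keep a set $A$ of \emph{unmarked} items, initially $B$. Give each of them a counter, initially $0$ and separate from its credit. When a request for $v$ with penalty $\pi$ is passed, let $a=|D(v)\cap A|$. If $a>0$, add $\pi/\min\{m,a\}$ to every counter in $D(v)\cap A$. Then remove from $A$ all items whose counter is at least $1$. As soon as $|A|<4m$, stop and output $Y=A$.

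A request with $a>0$ therefore adds $\pi\max\{1,a/m\}$ in total, which may be much more than its penalty. Every counter stays below $2$.

\begin{lemma}\label{lem:marking}
The set $A$ is always an upper set of $B$, and the marking process satisfies (a) and (b).
\end{lemma}
\begin{proof}
Let $w\in B$ depend on $u$. As long as $u$ is unmarked, every increment of $w$'s counter is also given to $u$. Hence $w$ is not marked before $u$, and $A$ is an upper set. Property (a) and the bound on $|Y|$ are immediate.

Let $N$ be quiet. A request increments at most $\min\{m,a\}$ counters in $N$, and none unless it hits $N$. So the counters in $N$ sum to at most $\ell(N)\le m/8$. At least $m/2-m/8\ge m/4$ items of $N$ are therefore unmarked.
\end{proof}

When the scale is large, no randomness is needed.

\begin{lemma}\label{lem:large}
On every graph there is a strategy of rate $O(1+h/m)$.
\end{lemma}
\begin{proof}
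Run the marking process and let $H=\up_W(A)$. A request for an item of $H$ adds at least its penalty to the counters, so these penalties total at most $2|B|$. Each item leaves $H$ at most once. The cost is at most $2(h+m)+(h+2m)$.
\end{proof}

On a forest, we can arrange that the chance of missing a request is proportional to the amount that the request adds to the counters.

\begin{lemma}\label{lem:forest}
On forests there is a strategy of rate $O(1+\log\kappa)$.
\end{lemma}
\begin{proof}
Run the marking process and divide the stage into rounds. Let $A_0$ be the unmarked set at the start of a round, and let $q=\lfloor|A_0|/(4m)\rfloor$. Then $q\ge1$ and $|A_0|\le8mq$. List $A_0$ in depth-first order, and cut its first $4mq$ items into consecutive \emph{blocks} $X_1,\dots,X_q$ of $4m$ items each. Every set $D(v)$ is an interval of the depth-first order. Consequently,
\begin{equation}\label{eq:two}
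\text{at most two blocks meet $D(v)$ without being contained in it.}
\end{equation}

Let $H_j$ consist of the first $4m$ items of $\up_B(X_j)$ in top-down order. This is an upper set of $B$ contained in $A_0$. Block $j$ is \emph{intact} while $|X_j\cap A|\ge2m$ and $|H_j\cap A|\ge2m$. The round ends when fewer than $q/2$ blocks are intact, or when the stage ends.

At the start of the round we pick a block $j$ uniformly at random. Whenever it ceases to be intact and the round continues, we pick a uniformly random intact block in its place. The set of intact blocks does not depend on our choices, so the current block is always uniform in this set. The hole is
\[
H=\up_W(H_j\cap A),
\]
an upper set of $W$ with at least $2m$ items. We bound the cost of one round and then the number of rounds.

\emph{Items leaving the hole.} If a request reduces the number of intact blocks from $i\ge q/2$ to $i'$, the current block is lost with probability $(i-i')/i$. These probabilities sum to at most $2$, so we make at most $3$ picks in expectation. While block $j$ is current, $H$ is contained in $H_j\cup(W\setminus B)$, which has at most $5m$ items. Each of them leaves at most once per pick, since $H_j\cap A$ only shrinks. The expected contribution is at most $15m$.

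\emph{Penalties.} Consider a request for $v$, and let $a=|D(v)\cap A|$. If $v\in H$, then $a>0$. Moreover $D(v)$ meets $X_j$, because each item of $H_j$ depends on an item of $X_j$. At most $a/(2m)$ intact blocks are contained in $D(v)$. By \eqref{eq:two},
\[
\Pr[v\in H]\le\frac{2+a/(2m)}{q/2}\le\frac5q\max\{1,a/m\}.
\]
So the expected penalty is at most $5/q$ times the amount that the request adds to the counters. The total added in the round is at most $2|A_0|\le16mq$. The expected penalties are thus at most $80m$.

\emph{Number of rounds.} Suppose the round ends with more than $q/2$ blocks no longer intact. To each such block $j$ we associate more than $2m$ items marked during the round.
\begin{itemize}
\item If $|X_j\cap A|<2m$, we use the marked items of $X_j$.
\item Otherwise we use the marked items of $H_j$. For each such item $u$, the set $D(u)$ meets $X_j$. It does not contain $X_j$, since all of $D(u)$ is marked by \cref{lem:marking}.
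\end{itemize}
An item is used at most once in the first case and, by \eqref{eq:two}, at most twice in the second. So at least $mq/3\ge|A_0|/24$ items were marked in the round. The unmarked set starts with $h+m$ items, and the stage stops once it has fewer than $4m$. Since $(h+m)/m\le\kappa$, there are at most $1+24\ln\kappa$ rounds. Each costs at most $95m$ in expectation.
\end{proof}

General graphs have no order satisfying \eqref{eq:two}. For them we use a different strategy at small scales. Put $\lambda=\ln(2k+1)$.

\begin{lemma}\label{lem:small}
On every graph, if $m\le k$, there is a strategy of rate $O(\sqrt{m\lambda}+\lambda)$.
\end{lemma}

The proof is given in \cref{app:small}.

\subsection{Charging Scheme}

It remains to charge the scales of the stages to OPT. The credits in \cref{alg:stages} obey the rules of \cref{lem:ledger}, and the only withdrawals are drops.

\begin{lemma}\label{lem:scales}
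The scales of all stages sum to at most $26\,\OPT$.
\end{lemma}
\begin{proof}
First consider a completed stage of scale $m$. Attribute to it the costs that OPT incurs on the requests that arrive while it runs. Different stages are attributed disjoint costs. So the stages with attributed cost more than $m/8$ have total scale at most $8\,\OPT$.

Suppose the attributed cost is at most $m/8$. Consider the items of $B$ that are never in $O$ from the start of the stage to its end. They form an upper set of $B$, because OPT's caches are closed. There are at least $|B|-h-m/8=7m/8$ of them. Let $N$ be the first $\lceil m/2\rceil$ of them in top-down order. OPT pays for every passed request that hits $N$, so $\ell(N)\le m/8$ and $N$ is quiet. By (b), the stage drops at least $m/4$ items of $N$, each of which is an outside withdrawal of $1$. By \cref{lem:ledger}, these stages have total scale at most $4\,\OPT$.

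If the input ends during a stage, then at the start of that stage we had $m\le|B\setminus O|\le x(V\setminus O)\le\OPT$. So the stages that are not aborted have total scale at most $13\,\OPT$. An aborted stage is immediately followed by a stage of more than twice its scale. Including the aborted stages therefore at most doubles the total.
\end{proof}

\begin{lemma}\label{lem:total}
If every stage uses a strategy of rate at most $\rho$, then \textsc{Stages} is $O(\rho)$-competitive on positive requests.
\end{lemma}
\begin{proof}
A completed stage drops at most $|Y|+|W\setminus B|\le289m$ items. By \cref{lem:scales}, the total withdrawal is $O(\OPT)$. Then \cref{lem:ledger} shows that the total investment is $I=O(\OPT)$.

Each admission of an item is preceded by an investment of $1$ in it since it was last dropped. So there are at most $I$ admissions. A request for an item outside $W$ either invests its whole penalty or causes an admission. Since penalties are at most $1$, these requests cost at most $2I$ in total.

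Every other penalty that ALG pays is for an item in a hole. Every fetch is caused by an admission or by an item leaving a hole. Hence ALG pays at most $3I$ plus the costs of the strategies. By (c) and \cref{lem:scales}, the latter are at most $26\rho\cdot\OPT$ in expectation.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of \cref{thm:rand}]
By \cref{lem:neg} and \cref{lem:total}, it suffices to bound the rates. On forests we use \cref{lem:forest}. On general graphs we use \cref{lem:small} when $m\le k^{2/3}\lambda^{-1/3}$, and \cref{lem:large} otherwise. In the first case $\sqrt{m\lambda}\le(k\lambda)^{1/3}$, and in the second case $h/m\le(k\lambda)^{1/3}$. Since $\lambda=O((k\lambda)^{1/3})$, both rates are $O((k\lambda)^{1/3})$.
\end{proof}

\section{Conclusions}

Tree caching has the same competitive ratios as paging up to constant factors, with or without randomization and for all cache sizes $h\le k$. For deterministic algorithms, arbitrary acyclic dependencies also cost only a constant factor.

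The main remaining question is the randomized ratio for general graphs, which now lies between $\Omega(\log k)$ and $O((k\log k)^{1/3})$. By \cref{lem:total}, any strategy of smaller rate would improve the upper bound. An efficient version of \cref{lem:small} would also be of interest. Finally, our randomized algorithms require uniform sizes and costs, and we do not know whether $O(\log k)$ is achievable on trees without this assumption.

\appendix

\section{Proof of \cref{lem:small}}\label{app:small}

Choosing the whole hole by multiplicative weights is expensive, because there are many candidates and each switch can move $\Theta(m)$ items. We instead build the hole from about $m/t$ separately chosen pieces of size $t$. Set
\[
t=\bigl\lceil\sqrt{m/\lambda}\bigr\rceil\le m,\qquad g=\lceil8m/t\rceil\le9m/t.
\]
Since $|B|=h+m\le2k$, the base has at most $e^{\lambda t}$ subsets of size $t$.

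\paragraph{Stopping.} A \emph{witness} is a set $Z\subseteq B$ with $|Z|=72m$ and $\ell(Z)\le36m$. The strategy stops as soon as there is no witness. To construct the output, start with $Y=\emptyset$. While some quiet set $N$ has $|N\setminus Y|>m/4$, add the first such set, in a fixed order, to $Y$.

After $288$ additions we would have $|Y|>72m$ and $\ell(Y)\le36m$, so $Y$ would contain a witness. Hence there are fewer additions, and $|Y|\le288m$. The set $Y$ is a union of upper sets of $B$, and at the end every quiet set has at least $m/4$ items in $Y$. This proves (a) and (b).

\paragraph{Colorings.} Give each item of $B$ one of $g$ colors, independently and uniformly. A color is \emph{live} if its items contain a set $X$ with $|X|=t$ and $\ell(X)\le36m$. Whenever a hole is needed and fewer than $g/2$ colors are live, we draw a new coloring, repeating if necessary.

We claim that at most two colorings are drawn in expectation. Let $Z$ be a witness at the last time that a hole is needed in the stage. We can choose $Z$ as a function of the input alone, and it is also a witness at all earlier times. The number of items of $Z$ with a given color is binomial with mean $\mu=72m/g\ge8t$. By Chebyshev's inequality, it is less than $t$ with probability at most $\mu/(7\mu/8)^2\le8/49<1/4$. By Markov's inequality, with probability at least $1/2$, at least half the colors contain $t$ items of $Z$. Such a coloring is never replaced, which proves the claim.

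It remains to bound the expected cost incurred under one coloring, conditioned on that coloring and on the time at which it is drawn.

\paragraph{Pieces.} For each live color $j$ we maintain a random set $X_j$ of $t$ items of that color. We give each such set $X$ the weight $w(X)=e^{-\ell(X)/t}$ and draw $X_j$ with probability proportional to its weight. If a request of penalty $\pi$ hits $X_j$, then with probability $1-e^{-\pi/t}$ we redraw $X_j$ according to the updated weights. This is the rule of \cite{SD}, whose short analysis we repeat.

Let $w,w'$ be the weights before and after a request, and let $\Omega,\Omega'$ be their sums for color $j$. The probability of a redraw is $1-\Omega'/\Omega$. Afterwards, $X_j$ equals $X$ with probability
\[
\frac{w'(X)}{\Omega}+\Bigl(1-\frac{\Omega'}{\Omega}\Bigr)\frac{w'(X)}{\Omega'}=\frac{w'(X)}{\Omega'},
\]
so the distribution stays proportional to the weights. Since $\pi/t\le1$,
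\[
\frac{\pi}{2t}\Pr[\text{the request hits }X_j]\le1-\frac{\Omega'}{\Omega}\le\ln\frac{\Omega}{\Omega'}.
\]
The total weight starts at no more than $e^{\lambda t}$. After the last request that arrives while the color is live, it is still at least $e^{-(36m+1)/t}$. Put $\Lambda=\lambda t+(36m+1)/t$. Summing over requests, the expected number of redraws of $X_j$ is at most $\Lambda$. The expected total penalty of the requests that hit $X_j$ is at most $2t\Lambda$.

\paragraph{The hole.} For a live color $j$, let $L_j$ be the list of the items of $\up_W(X_j)$ in top-down order. For other colors, let $L_j$ be empty. Start with $H=\emptyset$. For $j=1,\dots,g$, perform the following \emph{step} $t$ times: add to $H$ the first item of $L_j$ that is not yet in $H$, if there is one.

When an item is added, all other items of $W$ that depend on it occur earlier in the same list, and so are already in $H$. Thus $H$ is an upper set of $W$, and $|H|\le gt$. For each live color $j$, either all $t$ of its steps add an item, or $X_j\subseteq H$. One of these alternatives holds for at least $g/4$ colors. The sets $X_j$ are disjoint, so in either case $|H|\ge gt/4\ge2m$.

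The construction is stable in the following sense: applying the same step to two sets $S$ and $S'$ does not increase $|S\,\triangle\,S'|$. This is clear if the step adds the same item to both, or nothing to either. Otherwise, by symmetry, it adds $u$ to $S$ and adds a later item or nothing to $S'$. Then $u\in S'\setminus S$. So adding $u$ lowers the difference by one, and the other addition raises it by at most one. This has two consequences.
\begin{itemize}
\item Replacing one list changes $H$ by at most $2t$ items. This covers a redraw, and also a color ceasing to be live.
\item Admitting one item $u$ makes at most one item leave $H$. Indeed, running the construction with the new lists from the initial set $\{u\}$ gives the old hole together with $u$. Running it from $\emptyset$ gives a set that differs from this in at most one item.
\end{itemize}

\paragraph{The cost.} A request for an item of $H$ hits $X_j$ for some live color $j$. So the expected penalties are at most $2gt\Lambda$. Redraws and colors ceasing to be live make at most $2gt(\Lambda+1)$ items leave in expectation. Admissions account for at most $m$ more, and giving up the final hole for at most $gt$. Since $gt\le9m$, the expected cost under one coloring is
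\[
O(m\Lambda)=O\bigl(m(\lambda t+m/t)\bigr)=O\bigl(m(\sqrt{m\lambda}+\lambda)\bigr).
\]
At most two colorings are used in expectation, so (c) holds with the stated rate. \qed

\end{document}
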